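# Nonlinear Stability and Precession of Vortex-Antidark Solitary Waves in Trapped Two-Component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex-antidark and ring-antidark-ring states of trapped miscible condensates were introduced, and studied numerically, by Danaila et al. We show that their stability is governed by the parameter $\kappa=4(1-g_{12})\mu^2/\Omega^2$, where $\mu$ is the chemical potential and $\Omega$ the trap frequency. Whenever $\kappa$ exceeds an absolute constant, we prove that the vortex-antidark state is nonlinearly stable under all small finite-energy perturbations. The condition is optimal up to the value of the constant, since the state does not exist for $\kappa\le3/2$. The state has exactly one anomalous mode, of frequency $\frac{\Omega^2}{2\mu}[\log(\sqrt{1-g_{12}}\,\mu/\Omega)+O(1)]$, uniformly in $g_{12}$. Under the same condition, every ring-antidark-ring state is linearly unstable, with a number of unstable azimuthal modes at least proportional to $\sqrt\kappa$.

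## I. Introduction

In a mixture of repulsive Bose-Einstein condensates, a density dip in one species collects atoms of the other. If the mixture is miscible, these atoms form an antidark bump on a finite background. The magnetic solitons of Qu, Pitaevskii and Stringari [1] are of this kind. Danaila et al. [2] extended the idea to general miscible couplings, and to vortex-antidark (VA) and ring-antidark-ring (RAR) states in two dimensions. The one-dimensional states have been seen in several experiments [2,3].

The two-dimensional findings of [2] are numerical, at $\mu=2$ and $\Omega=0.2$. The VA state has a real Bogolyubov-de Gennes (BdG) spectrum and precesses more slowly as $g_{12}$ grows. The RAR state loses its instabilities one after another. Both branches end before the miscibility threshold $g_{12}=1$.

Filled vortices have also been studied in experiments [4], and by asymptotic, variational, point-vortex and numerical methods [5,6]. Their core size near the threshold is known to be the spin healing length [5]. For one component, the logarithmic precession law is classical [7], and energy minimization in a rotating frame is analyzed in [8,9]. Rigorous work on multi-component models covers vortex-free trapped states [10] and Ginzburg-Landau vortices without a trap [11,12]. To our knowledge, neither the stability nor the precession law of the trapped VA state has been proved.

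Here we prove both, uniformly as $g_{12}\to1$. The mechanism is a separation of frequencies. The number $\sqrt\kappa$ is the cloud radius in spin healing lengths. In suitable units the vortex precesses at the rate $\log\kappa$, whereas the other co-rotating excitations have angular velocity at least of order $\kappa^{1/3}$. In a frame rotating at an intermediate rate, the state is an energy minimum.

The difficulty is that the density stiffness can exceed the spin stiffness by an arbitrary factor. We handle this with an exact identity for a deformed translation mode, from which all large source terms cancel. The use of translation modes as positive comparison functions comes from [13]. Division by the ground state and convexity in the densities come from [14].

Section II states the results, Section III proves them, and Section IV describes what remains open.

## II. Model and Main Results

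We use the model of [2] in the plane: $g_{11}=g_{22}=1$, $g_{12}=g\in(0,1)$, the trap $\Omega^2|\mathbf x|^2/2$, and $\mu_1=\mu_2=\mu>\Omega$. Factor $\sqrt\mu\,e^{-i\mu t}$ out of the fields. Measure lengths in units of $\sqrt{2\mu}/\Omega$ and frequencies in units of $\Omega^2/(4\mu)$. Then

$$i\partial_t\psi_j=L_j\psi_j,\qquad L_j=-\Delta+\varepsilon^{-2}\left(r^2-1+|\psi_j|^2+g|\psi_{3-j}|^2\right),\qquad \varepsilon=\frac{\Omega}{2\mu}. \tag{1}$$

Put

$$\kappa=\frac{1-g}{\varepsilon^2},\qquad n=\frac1{1+g},\qquad G(x,y)=\frac{x^2+2gxy+y^2}{\varepsilon^2}\ge\kappa(x^2+y^2).$$

An integral without a differential means $(2\pi)^{-1}\int_{\mathbb R^2}$, which is $\int r\,dr$ for radial functions. Square brackets denote quadratic forms. The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve constants independent of $g$ and $\varepsilon$.

By standard theory [15], Eq. (1) is globally well posed with each $\psi_j$ in $\Sigma=\{\psi\in H^1:r\psi\in L^2\}$. It conserves the masses $N_j=\int|\psi_j|^2$, the angular momentum $L_z=\sum_j\int\mathrm{Im}(\bar\psi_j\partial_\theta\psi_j)$, and

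$$E=\int\sum_j\left(|\nabla\psi_j|^2+\varepsilon^{-2}(r^2-1)|\psi_j|^2\right)+\tfrac12G(|\psi_1|^2,|\psi_2|^2).$$

A *VA state* is a stationary solution $(u(r)e^{i\theta},v(r))\in\Sigma^2$ with $u,v>0$ for $r>0$. A *RAR state* is a real stationary solution $(u(r),v(r))\in\Sigma^2$ in which $v>0$ and $u$ changes sign exactly once.

Let $\eta$ be the scalar ground state, the unique positive solution in $\Sigma$ of $L_0\eta=0$, where $L_0=-\Delta+\varepsilon^{-2}(r^2-1+\eta^2)$. Define

$$\Lambda(\varepsilon)=\inf_{\phi=\phi(r)}\frac{\int\eta^2(\phi'^2+\phi^2/r^2)}{\int\eta^4\phi^2}.$$

**Proposition 1.** *A VA state exists if and only if $\kappa>\Lambda(\varepsilon)$, and it is then unique. One has $\Lambda\ge3/2$, and $\Lambda\le16+o(1)$ as $\varepsilon\to0$. Every VA or RAR state satisfies*

$$u^2\le n\eta^2\le v^2\le\eta^2. \tag{2}$$

Thus the VA branch ends at $g=1-\Lambda\Omega^2/(4\mu^2)$. Since $n\eta^2$ is the density of each species in the ground state of the mixture, (2) is the antidark property.

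**Theorem 1.** *There are absolute constants $K,C,\tau_0>0$ such that the following hold for the VA state whenever $\kappa\ge K$.*

*(a) For $\log\kappa+C<\omega<\tau_0\kappa^{1/3}$, it is a local minimizer of $E-\omega(L_z-N_1)$, nondegenerate modulo the two constant phases.*

*(b) Its BdG spectrum is real, and it is orbitally stable. That is, a solution starting sufficiently close to it in $\Sigma^2$ stays for all time in any prescribed neighborhood of $\{(e^{i\phi_1}ue^{i\theta},e^{i\phi_2}v):\phi_1,\phi_2\in\mathbb R\}$.*

*(c) It has exactly one anomalous (negative energy) mode, whose frequency $\omega_p$ obeys $|\omega_p-\log\kappa|\le C$. In the units of [2],*

$$\omega_p=\frac{\Omega^2}{2\mu}\left[\log\left(\sqrt{1-g_{12}}\;\frac\mu\Omega\right)+O(1)\right].$$

**Theorem 2.** *For $\kappa\ge K$, every RAR state has exponentially growing BdG modes for at least $\sqrt\kappa/C$ distinct azimuthal numbers.*

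## III. Theoretical Results

### A. Existence and the Antidark Profile

The function $\eta$ is radial and decreasing, is at most 1, and has Gaussian decay. We use one quantitative result, Proposition 2.1 of [8], restated in our normalization in [16]. For each $r_1<1$ and small $\varepsilon$,

$$\|\eta-\sqrt{1-r^2}\|_{C^1(r\le r_1)}\le C(r_1)\,\varepsilon^2 .$$

In particular $\Delta\eta$ is bounded on $r\le3/4$. There, $Y=-\eta'/\eta$ satisfies

$$0\le Y\lesssim r,\qquad |Y'|\lesssim1,\qquad Y=\frac r{1-r^2}+O(\varepsilon^2). \tag{3}$$

*Proof of Proposition 1.* If $\psi$ is stationary and $L_j$ are its operators, then for every $\tilde\psi$,

$$E(\tilde\psi)-E(\psi)=L_1[\tilde\psi_1]+L_2[\tilde\psi_2]+\tfrac12\int G\left(|\tilde\psi_1|^2-|\psi_1|^2,\,|\tilde\psi_2|^2-|\psi_2|^2\right). \tag{4}$$

Since $\Sigma$ embeds compactly in $L^2\cap L^4$, $E$ has a minimizer among pairs $(ue^{i\theta},v)$ with $u,v\ge0$ radial. For a VA state, $L_1$ and $L_2$ are nonnegative on this class, because they have positive zero modes. By (4), a VA state is therefore the unique minimizer.

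At $(0,\eta)$ we have $L_1=L_0-\kappa\eta^2$ and $L_2=L_0\ge0$. So $(0,\eta)$ is the minimizer exactly when $\kappa\le\Lambda$. A pair with $v=0\ne u$ never minimizes, since exchanging the profiles lowers $E$. For $\kappa>\Lambda$, both components of the minimizer are thus nonzero, and they are positive by the maximum principle.

From $\int(r^2-1+\eta^2)\eta^2\le0$ we get

$$\int\eta^2\le\int(2-r^2-\eta^2)\eta^2\le\tfrac14\int(2-r^2)_+^2=\tfrac13.$$

Monotonicity gives $r^2\eta^2\le2/3$, hence $\Lambda\ge3/2$. The trial function $\phi=r$ gives the upper bound.

For (2) we use a comparison principle. Let $y\ge0$ and $z>0$ in $\Sigma$ satisfy $(-\Delta+\tilde W)y\le0$ and $(-\Delta+W)z=0$, with $\tilde W>W$ on $\{y>z\}$. Testing with $(y-z)_+$ and using $-\Delta+W\ge0$ shows that $y\le z$. Apply this successively to $(y,z)=(|u|,v)$, $(v,\eta)$, $(\sqrt n\eta,v)$ and $(|u|,\sqrt n\eta)$. ∎

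From now on $\kappa$ is large, so $\varepsilon\le\kappa^{-1/2}$ is small. We need two more bounds:

$$\eta^2\ge\frac{1-r}4\quad(r\le1-5\varepsilon^{2/3}),\qquad \int_r^\infty\eta^2\frac{ds}s\lesssim\eta(r)^2\quad(\tfrac12\le r\le2). \tag{5}$$

For the first, let $t=1-|x_0|$. Compare $\eta$ with the first Dirichlet eigenfunction of the disc $B(x_0,t/2)$, normalized to height $\sqrt t/2$. Its eigenvalue is below $24/t^2\le t/(4\varepsilon^2)$, as the comparison requires. The second follows from monotonicity and the maximum-principle bound $\eta(s)\le4\eta(2)/s^2$ for $s\ge2$.

Set

$$\delta=\tfrac12\kappa^{-1/2},\qquad\rho=5\kappa^{-1/3},\qquad f=u/\eta,\qquad h=v/\eta,\qquad w=u/v.$$

A VA state satisfies

$$\begin{aligned}f''+(r^{-1}-2Y)f'-r^{-2}f&=\varepsilon^{-2}\eta^2(f^2+gh^2-1)f,\\ h''+(r^{-1}-2Y)h'&=\varepsilon^{-2}\eta^2(h^2+gf^2-1)h,\end{aligned} \tag{6}$$

$$(rv^2w')'=rv^2w\left[r^{-2}-\kappa v^2(1-w^2)\right]. \tag{7}$$

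For a RAR state the $r^{-2}$ terms are absent. The flux $rv^2w'=r(vu'-uv')$ is integrable in $dr$, so it tends to zero along a sequence $r\to\infty$. The same holds for $r\eta^2f'$ and $r\eta^2h'$.

### B. 2d: Vortex-Antidark Solitary Waves

#### 1. Estimates on the profile

**Lemma 1.** *We have*

$$\int\eta^2(f'^2+h'^2)+\int\eta^4G(f^2-n,h^2-n)+\int_{r<\delta}\frac{u^2}{r^2}\lesssim1, \tag{8}$$

$$\frac{rw'}w\le C\ \text{ on }(0,\tfrac12],\qquad \frac{rw'}w\ge\frac13\ \text{ on }(0,\delta],\qquad w\gtrsim1\ \text{ on }[\delta,1+\rho]. \tag{9}$$

*Proof.* By (4) with $\psi=(\sqrt n\eta,\sqrt n\eta)$, the pair $(f,h)$ minimizes

$$\int\eta^2(f'^2+h'^2+f^2/r^2)+\tfrac12\eta^4G(f^2-n,h^2-n).$$

Compare with $\tilde f=\sqrt n\min(r/\delta,1)$ and $\tilde h=(2n-\tilde f^2)^{1/2}$, for which $G\le2\kappa\mathbf 1_{r<\delta}$. The left side of (8), with a factor $\frac12$ on $G$, is then at most

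$$C+\int_{r>\delta}\frac{\eta^2(n-f^2)}{r^2}\le C+2+\frac\kappa4\int\eta^4(n-f^2)^2.$$

The last term can be absorbed, which proves (8).

By (7), $X=rv^2w'/w$ solves

$$rX'=v^2\left[1-\kappa r^2v^2(1-w^2)\right]-X^2/v^2,\qquad X(0)=v(0)^2.$$

Thus $rX'\le1-X^2$, and so $X\le1$. On $(0,\delta]$ the bracket is at least $3/4$ and $v^2\ge2/5$, so $X$ cannot fall to $1/3$. This gives the first two bounds in (9).

Integrating (7) from infinity and using (2) and (5) gives $w'\ge-C$ on $[\frac12,2]$. Fix $r_1\in(\frac12,1)$ with $C(1-r_1)\le1/8$. Suppose $f(r)<1/2$ at some $r\le r_1$. The gradient bound in (8) gives $f<0.6$ on $[\tau r,r]$ for a fixed $\tau<1$, and the bound on $G$ then gives $\kappa r^2\lesssim1$. Hence $w\ge f\ge1/2$ on $[C'\delta,r_1]$, and $w\ge1/4$ up to $1+\rho$. The first bound in (9) extends the lower bound down to $r=\delta$. ∎

For $z\in\{u,v,\eta\}$, define

$$D_z[a]=\int z^2\big((a/z)'\big)^2,\qquad T_z=-\partial_r^2-\left(\frac1r+\frac{2z'}z\right)\partial_r+\frac1{r^2}.$$

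The next inequality controls the surface excitations.

**Lemma 2.** *Let $P=\kappa\mathbf 1_{r\le1/2}+\kappa^{2/3}(1+r^2)$. For $z\in\{u,v\}$,*

$$\int_{r>\delta}Pa^2\lesssim D_z[a]+\kappa\int z^2a^2. \tag{10}$$

*Proof.* By (2) and (9), $z\asymp\eta$ on $[\delta,1+\rho]$. On $[\delta,1-\rho]$, (5) gives $P\lesssim\kappa z^2$. For $|r-1|\le\rho$, monotonicity of $\eta$ gives

$$a(r)^2\lesssim a(r-2\rho)^2+\rho\int_{r-2\rho}^rz^2\big((a/z)'\big)^2ds.$$

Therefore $\int_{|r-1|\le\rho}a^2\lesssim\rho^{-1}\int z^2a^2+\rho^2D_z[a]$, which is the required bound in this layer.

Take a cutoff $\chi$ that vanishes for $r<1/4$ and equals 1 for $r>1/2$. The equation for $z$ gives $D_z[\chi a]\ge\varepsilon^{-2}\int(r^2-1)\chi^2a^2$. Hence

$$\int_{r>1}(r^2-1)a^2\lesssim\varepsilon^2D_z[a]+\int z^2a^2+\rho\int_{|r-1|\le\rho}a^2.$$

Finally, use $1+r^2\lesssim(r^2-1)/\rho$ for $r>1+\rho$, and $\varepsilon^2\le\rho^3$. ∎

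#### 2. A deformed translation mode

Define

$$\alpha=\frac{\eta(0)f'}{\eta f},\qquad\gamma=-\frac{\eta(0)h'}{\eta h},\qquad s=\frac{\eta(0)}\eta\left(\frac1r-Y\right),\qquad q=3Y'-\frac Yr+3Y^2.$$

Differentiate (6). The derivative of the prefactor $\eta^2$ produces $-2Y$ times the right side of (6), which we replace by $-2Y$ times the left side. This yields the exact identities

$$\begin{aligned}(T_u+q)\alpha+2\varepsilon^{-2}(u^2\alpha-gv^2\gamma)&=2s/r^2,\\ (T_v+q)\gamma+2\varepsilon^{-2}(v^2\gamma-gu^2\alpha)&=0.\end{aligned} \tag{11}$$

On $r\le0.6$, (3) gives $|q|\lesssim1$, $s=1/r+O(r)$ and $s\gtrsim1$.

**Lemma 3.** *Both $\alpha$ and $\gamma$ are positive on $(0,\frac12]$.*

*Proof.* We first find the signs at $r=1/2$. On $I=[0.4,0.6]$ we have $u,v\asymp1$. By (8), $u,v$ are bounded in $H^1(I)$ and $\alpha,\gamma$ are bounded in $L^2(I)$. The functions

$$\bar\alpha=\frac{ns}{\kappa r^2u^2},\qquad\bar\gamma=\frac{gns}{\kappa r^2v^2}$$

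solve (11) with the operators $T_z+q$ omitted. Both $\bar\alpha$ and $\bar\gamma/g$ are $O(1/\kappa)$ in $H^1(I)$.

Let $R=(R_1,R_2)=(\alpha-\bar\alpha,\gamma-\bar\gamma)$. Test its equations with $\chi^2(u^2R_1,v^2R_2)$, where $\chi$ is a cutoff in $I$. The terms containing $\varepsilon^{-2}$ combine into $2\chi^2G(u^2R_1,-v^2R_2)$. Hence

$$\|(\chi R)'\|_2^2+\kappa\|\chi R\|_2^2\lesssim\|R\|^2_{L^2(\operatorname{supp}\chi)}+\kappa^{-2}. \tag{12}$$

Iterating on nested intervals gives $\|R\|_2\lesssim\kappa^{-3/2}$ and $\|R'\|_2\lesssim\kappa^{-1}$ near $r=1/2$. So $|R(\frac12)|\lesssim\kappa^{-5/4}$. Thus $\alpha(\frac12)>0$, and also $\gamma(\frac12)>0$ if $g\ge1/2$.

If $g<1/2$, then $\varepsilon^{-2}\le2\kappa$. By (2), $|h^2+gf^2-1|\le g$, and integrating (6) gives $|\gamma/g|\lesssim\kappa$ on $I$. Moreover,

$$(T_v+q+2\varepsilon^{-2}v^2)(R_2/g)=2\varepsilon^{-2}u^2R_1-(T_v+q)(\bar\gamma/g),$$

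and the first term on the right is $O(\kappa^{-1/2})$ in $L^2$ near $r=1/2$. So $R_2/g$ also obeys (12) there, and the same iteration gives $\gamma(\frac12)>0$.

Near the origin, $\alpha\sim1/r$ and $\gamma=O(r)$. Test (11) on $(0,\frac12)$ with $-u^2\alpha_-$ and $-v^2\gamma_-$, where the subscript denotes the negative part. Dropping gradient terms, we obtain

$$\int_{r<1/2}(r^{-2}+q)(u^2\alpha_-^2+v^2\gamma_-^2)+2G(u^2\alpha_-,-v^2\gamma_-)\le0.$$

Since $v\ge u$ and $r^{-2}+\kappa u^2\gtrsim\kappa$, the negative parts vanish. The strong maximum principle gives strict positivity. ∎

#### 3. The second variation

Let $Q$ and $M$ be the quadratic parts of $E$ and $L_z-N_1$ at the VA state. They split into azimuthal sectors. For $\ell\ge1$ take the perturbation

$$\left(e^{i\theta}(a\cos\ell\theta+ib\sin\ell\theta),\ c\cos\ell\theta+id\sin\ell\theta\right),$$

with $a,b,c,d$ real and radial. The other parity, obtained by shifting $\ell\theta$ by $\pi/2$, gives the same form. Up to a factor $\frac12$, and with $k=2/r^2-\omega$,

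$$\begin{aligned}Q_\ell-\omega M_\ell={}&D_u[a]+D_u[b]+D_v[c]+D_v[d]\\&+\int\frac{\ell^2}{r^2}(a^2+b^2+c^2+d^2)+2G(ua,vc)+2\ell k\,ab-2\ell\omega\,cd.\end{aligned} \tag{13}$$

Radial perturbations $(e^{i\theta}(a+ib),c+id)$ give (13) with $\ell=0$. That form is nonnegative and vanishes only on the two phase rotations.

To prove nonnegativity for $\ell\ge1$ we may take $a,b,c,d\in C_c^\infty(0,\infty)$, since test functions vanishing near the origin are dense in $\Sigma$. Let $0\le\omega\le\tau_0\kappa^{1/3}$, with $\tau_0$ small. Lemma 2 on $r>\delta$, and $\omega\delta^2\le1$ on $r<\delta$, give

$$D_u[a]+\int(4\omega-\omega^2r^2+\kappa u^2)a^2\ge0,\qquad D_v[c]+\int(r^{-2}-\omega^2r^2+\kappa v^2)c^2\ge0. \tag{14}$$

Minimizing the integrand of (13) over $b$ and $d$ produces $-k^2r^2a^2-\omega^2r^2c^2$. For $\ell\ge2$ we have $\ell^2/r^2-k^2r^2\ge4\omega-\omega^2r^2$. So (14) shows that

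$$Q_\ell-\omega M_\ell\ge0\qquad(\ell\ge2,\ 0\le\omega\le\tau_0\kappa^{1/3}). \tag{15}$$

For $\ell=1$, minimize over $d$ only. Then $Q_1-\omega M_1\ge F[\Phi]$, where $\Phi=(a,b,c)$ and

$$F[\Phi]=D_u[a]+D_u[b]+D_v[c]+\int\frac{|\Phi|^2}{r^2}+2G(ua,vc)+2k\,ab-\omega^2r^2c^2.$$

#### 4. The dipolar sector

Put $\zeta=1+\omega^4/\kappa$. We show that $F\ge0$ when

$$\log\kappa+C_*\zeta\le\omega\le\tau_0\kappa^{1/3}, \tag{16}$$

with $C_*$ a large constant independent of $\tau_0$.

*Localization.* Fix a smooth nondecreasing function $\vartheta(r)$, equal to $r^2$ near 0 and to $\pi/2$ for $r\ge1/2$. Let it rise so slowly in $\log r$ that $r^2\vartheta'^2\le1/4$ and $\int\vartheta'^2\le1/20$. With $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta\asymp\min(r^2,1)$,

$$F[\Phi]=F[\chi_1\Phi]+F[\chi_2\Phi]-\int\vartheta'^2|\Phi|^2. \tag{17}$$

*Outer part.* Pointwise,

$$b^2/r^2+2kab\ge b^2/(2r^2)-(8/r^2+2\omega^2r^2)a^2.$$

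The function $\chi_2^2/r^2$ is bounded, and so is $\chi_2^2P$ on $r<\delta$. For small $\tau_0$, Lemma 2 thus gives an absolute $\tau_1>0$ with

$$F[\chi_2\Phi]\ge\int\chi_2^2\left[\frac{b^2}{2r^2}+2\tau_1P(a^2+c^2)\right]-C\int(a^2+c^2). \tag{18}$$

*Inner part.* We complete $\alpha,\gamma$ to a positive supersolution. Choose absolute constants $C_1,C_2$ such that $C_1\ge6Y/r$ and $\kappa r^4/C_2\le\tau_1\chi_2^2P$ on $(0,\frac12]$. On this interval set

$$\lambda=\vartheta'^2+\frac{C_2\omega^2}{\kappa r^4}\mathbf 1_{k\le0},\qquad \nu=\frac{2Y}r\mathbf 1_{r>\delta}+C_1\frac{r|h'|}h\mathbf 1_{r<\delta}+2\lambda,$$

$$\varphi(r)=\int_r^{1/2}\frac{dt}{t^3\eta(t)^2}\int_0^t\eta(x)^2\nu(x)\,x\,dx,\qquad\beta=\frac1r+r\varphi.$$

By Lemma 3 and (2), $h$ is monotone and lies in $[\sqrt n,1]$. Hence

$$\int\nu\le\log\tfrac43+\tfrac1{10}+C_2\tau_0^3+o(1)<1$$

for small $\tau_0$. This gives $r^2\varphi<1$, so $1/r\le\beta\le2/r$ and $-\beta'\ge r^{-2}-\varphi>0$. Using $\eta(x)^2/\eta(t)^2\le1+Ct^2$ and (3), we also find

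$$2\varphi(0)\le\int_0^{1/2}\nu\left(1+Cx^2|\log x|\right)\frac{dx}x\le\log\kappa+C\zeta. \tag{19}$$

The logarithm comes from the first term of $\nu$. The other two terms contribute $O(1)$ and $O(\zeta)$.

Let $\sigma=\omega-2\varphi(0)-C$, with $C$ large enough for the next two estimates. By (16) and (19), $\sigma/\zeta$ is as large as we wish when $C_*$ is large. Where $k>0$,

$$\frac{2s}{r^2}-k\beta\ge\frac\sigma r\gtrsim\sigma\alpha, \tag{20}$$

because $\alpha\lesssim w'/w\lesssim1/r$. Next, direct differentiation gives

$$T_u\beta=\frac\nu r-\frac{2Y}{r^2}+2Y\varphi-\frac{2\eta}{\eta(0)}\beta'\alpha.$$

The last term is nonnegative, and it is at least $(k+\sigma)\alpha$. On $r<\delta$, provided $\sigma\ge C_1$, (9) gives

$$C_1|h'|/h+\sigma\alpha\ge C_1w'/w\ge2Y/r^2.$$

Consequently, throughout $(0,\frac12]$,

$$T_u\beta-k_+\alpha\ge2\lambda/r\ge\lambda\beta. \tag{21}$$

For any $p>0$, integration by parts gives

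$$D_z[a]+\int\frac{a^2}{r^2}=\int z^2p^2\left(\Big(\frac a{zp}\Big)'\right)^2+\int\frac{T_zp}p\,a^2.$$

Apply this to the three components of $\chi_1\Phi$, with $p=\alpha,\beta,\gamma$. Bound the couplings by

$$2|ab|\le\frac\beta\alpha a^2+\frac\alpha\beta b^2,\qquad 2uv|ac|\le\frac{v^2\gamma}\alpha a^2+\frac{u^2\alpha}\gamma c^2.$$

By (11), all terms containing $\varepsilon^{-2}$ cancel. Write $y=\chi_1b/(u\beta)$ and $\mathcal D=\int u^2\beta^2y'^2$. From (20) and (21),

$$F[\chi_1\Phi]\ge\mathcal D+\int\chi_1^2\left[\Big(\frac\sigma C\mathbf 1_{k>0}-q\Big)a^2+\lambda b^2-(q+\omega^2r^2)c^2-2\omega|ab|\mathbf 1_{k\le0}\right]. \tag{22}$$

*Assembly.* We use

$$2\omega|ab|\le\frac{C_2\omega^2}{\kappa r^4}b^2+\frac{\kappa r^4}{C_2}a^2,\qquad\omega^2r^2\le\frac{\kappa r^4}{C_2}+C_2\zeta.$$

Where $k>0$, we have $\chi_1^2\ge1/2$. Where $k\le0$, we have $\chi_2^2P\gtrsim\min(\kappa/\omega^2,\kappa^{2/3})\ge\sigma$. Combining (17), (18) and (22) therefore gives

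$$F\ge\mathcal D+\frac\sigma C\int a^2-C\zeta\int(a^2+c^2)+\int\chi_2^2\left[\frac{b^2}{4r^2}+\frac{\tau_1}2P(a^2+c^2)\right].$$

On $r>1/2$, the negative term in $c$ is absorbed because $P\gg\zeta$. If $\|vc\|_2\le4\|ua\|_2$, then $\int_{r<1/2}c^2\lesssim\int a^2$, so the rest is absorbed when $C_*$ is large. We obtain

$$F[\Phi]\ge\mathcal D+\int a^2+\frac1C\int\chi_2^2\left(\frac{b^2}{r^2}+Pa^2\right). \tag{23}$$

If instead $\|vc\|_2>4\|ua\|_2$, then (14) and $\kappa\le\varepsilon^{-2}$ give

$$F[a,b,c]-F[a,b,0]\ge\varepsilon^{-2}\|vc\|_2\left(\|vc\|_2-4\|ua\|_2\right)\ge0.$$

The right side of (23) does not involve $c$, so (23) holds in this case too.

#### 5. Nonlinear stability

Decrease $\tau_0$ so that $C_*\tau_0^3\le1/2$, and put $\omega_*=\log\kappa+2C_*$. For large $\kappa$, condition (16) holds at $\omega_*$ and at $\tau_0\kappa^{1/3}$. Since $Q-\omega M$ is affine in $\omega$, it is nonnegative on the whole interval between them.

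Suppose $Q_\ell-\omega M_\ell$, with $\ell\ge1$, vanishes on some vector at an interior $\omega$. It then vanishes on that vector throughout the interval. The vector lies in the kernel of each of these nonnegative forms, hence in that of $M_\ell=2\ell\int(ab+cd)$, so it is zero. Thus the kernel of $Q-\omega M$ consists of the two phase rotations.

Since $\omega\ll1/\varepsilon$, the form $Q-\omega M$ is a coercive form on $\Sigma^2$ plus a compact one. It is therefore coercive on the $L^2$-orthogonal complement of its kernel. For $\psi$ near the orbit, choose the phases that minimize the $L^2$ distance, so that the remainder lies in this complement. By Taylor expansion, the excess of $E-\omega(L_z-N_1)$ over its value on the orbit is comparable to the squared $\Sigma^2$ distance from the orbit. This proves (a). The functional is conserved, so orbital stability follows.

In sector $\ell\ge1$, a BdG mode of frequency $\ell\omega$ is a possibly complex vector in the kernel of $Q_\ell-\omega M_\ell$. For nonreal $\omega$, both Hermitian forms would vanish on it, contradicting the positivity just proved. For $\ell=0$, the spectrum is real because $Q_0\ge0$. This proves (b).

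#### 6. The anomalous mode

Take $\Phi=\chi\,(u\alpha,-u/r,-v\gamma)$ and $d=0$, where $\chi=1$ for $r\le1/4$ and $\chi=0$ for $r\ge1/2$. This perturbation is smooth at the origin. Use (11) and

$$T_u(1/r)-2\alpha/r^2=-2Y/r^2+O(\alpha).$$

By (8) and Lemma 3, $\int_{r<1/2}(u^2\alpha^2+v^2\gamma^2+u^2\alpha/r)\lesssim1$. Integration by parts gives

$$Q_1=-2\int_0^{1/2}\chi^2u^2Y\frac{dr}{r^2}+O(1)=-n\log\kappa+O(1).$$

In the last step, (8) bounds the contribution of $r<\delta$ and gives $\int_\delta^{1/2}|f^2-n|\,dr/r\lesssim1$. Similarly,

$$M_1=\eta(0)\int_0^{1/2}(\chi^2\eta)'f^2\,dr=-n+O(\delta).$$

So $Q_1-\omega M_1$ takes negative values for $0\le\omega<\log\kappa-C$. Therefore

$$\omega_p:=\inf\{\omega\ge0:Q_1-\omega M_1\ge0\}\in[\log\kappa-C,\ \omega_*].$$

By compactness, $Q_1-\omega_pM_1$ has a nonzero kernel vector. On it, $M_1<0$ by (a), so $Q_1=\omega_pM_1<0$. This is an anomalous mode.

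It remains to show that there is no other. We have $Q_\ell\ge0$ for $\ell\ne1$, and modes of different frequencies are $Q$-orthogonal. It thus suffices to prove $Q_1\ge0$ on the hyperplane $b(\delta)=0$. With $F$ taken at $\omega_*$,

$$Q_1\ge F-2\omega_*\int|ab|.$$

Put $r_2=\kappa^{-1/10}$. For $r>r_2$, we have $\chi_2^2\sqrt P/r\gtrsim\kappa^{1/30}\gg\omega_*$. There the last term of (23) absorbs $2\omega_*|ab|$.

For $r<r_2$, we have $u\beta\asymp w/r$. Since $y(\delta)=0$,

$$y(r)^2\lesssim\mathcal D\left|\int_\delta^r\frac{t\,dt}{w^2}\right|.$$

By (9), $w\gtrsim1$ for $r\ge\delta$, and $\int_0^tw^2dr/r\le\frac32w(t)^2$ for $t\le\delta$. Fubini's theorem then gives $\int_{r<r_2}b^2\lesssim r_2^2\mathcal D$. Hence

$$2\omega_*\int_{r<r_2}|ab|\le\int a^2+C\omega_*^2r_2^2\,\mathcal D,$$

which (23) also absorbs. This completes the proof of Theorem 1. ∎

### C. 2d: Ring-Antidark-Ring Solitary Waves

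We may assume $u>0$ for $r<r_0$ and $u<0$ for $r>r_0$. By (7), the flux $J=-rv^2w'$ increases from zero until $r_0$ and then decreases to zero. So $w$ is nonincreasing.

Fix $r_1<1$. A subinterval of $(0,r_1)$ on which $0<|w|\le1/2$ has length at most $C(r_1)\delta$. Otherwise the form $\int v^2\phi'^2-\kappa v^4(1-w^2)\phi^2$ would be negative on a function supported there. That is impossible, because the associated equation has the zero-free solution $w$.

#### 1. Location of the ring

We show that $r_0$ stays away from the center and from the edge of the cloud. Write $G=G(f^2-n,h^2-n)$. By (6),

$$H=\frac G2-\frac{f'^2+h'^2}{\eta^2}\qquad\text{satisfies}\qquad H'=2\left(\frac1r-3Y\right)\frac{f'^2+h'^2}{\eta^2}. \tag{24}$$

Clearly $H(0)\ge0$. Integrating (6) from infinity gives

$$r\eta^2(|f'|+|h'|)\lesssim\varepsilon^{-2}\eta(r)^3\int_r^\infty\eta\,x\,dx,$$

so $\liminf_{r\to\infty}H\ge0$.

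By (3), $1/r-3Y\gtrsim1/r$ for $r\le0.4$. The function $p=(Y-r)\eta$ is positive at $r=1/2$, and for $r\ge1/2$ it satisfies

$$(L_0+r^{-2}+2\varepsilon^{-2}\eta^2+2)\,p=2r\eta\left[\varepsilon^{-2}(1-\eta^2)-1\right]\ge0.$$

Since $L_0\ge0$, this gives $Y\ge r$ there. Hence $3Y-1/r\gtrsim r$ for $r\ge0.6$.

Let $\chi$ be a fixed cutoff in $(0,1)$, supported where $|w|\ge1/2$. Testing (6) with $\eta^2\chi^2(f-n/f)$ and $\eta^2\chi^2(h-n/h)$ gives

$$\int\chi^2\eta^4G\lesssim\int\chi'^2. \tag{25}$$

Now take $\tau$ small and then $\kappa$ large.

- If $r_0<\tau$, then $|w|\ge1/2$ for $r\ge2\tau$, and $f$ varies by at least $1/3$ on $(0,2\tau)$. On $[0.3,0.4]$, (24) gives $G\gtrsim\int_0^{2\tau}f'^2dr/r\gtrsim\tau^{-2}$.
- If $r_0>1-\tau$, then $w\ge1/2$ for $r\le1-2\tau$, and $f$ varies by at least $1/3$ beyond that radius. On $[0.6,0.7]$, (24), the Cauchy-Schwarz inequality and (5) give $G\gtrsim\int_{1-2\tau}^\infty r\eta^{-2}f'^2dr\gtrsim\eta(1-2\tau)^{-2}\gtrsim\tau^{-1}$.

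Both cases contradict (25) for a small absolute $\tau$. Thus $\tau\le r_0\le1-\tau$.

It follows that $|w|\ge1/2$ for $|r-r_0|\ge C\delta$, so $J(r_0)=\max J\gtrsim1/\delta$. Since $|J'|\lesssim\kappa$ and $w$ is monotone,

$$|w|\gtrsim\min(1,|r-r_0|/\delta). \tag{26}$$

#### 2. Azimuthal instability

Let $\ell_*^2$ be the supremum of $-L_1[a]/\int(a^2/r^2)$ over radial $a$. It is finite because $L_1\ge-\kappa\eta^2$.

To bound it below, try $a=\chi|u|+tv\xi$. Here $\chi$ is a cutoff at distance of order $R\delta$ from $r_0$, and $\xi$ is the unit hat function of half-width $\delta$ at $r_0$. The corner of $|u|$ gives

$$L_1[a]\le\frac C{R\delta}-4tJ(r_0)+\frac{Ct^2}\delta,\qquad\int\frac{a^2}{r^2}\lesssim R\delta.$$

Choosing $t$ small and then $R$ large shows that $\ell_*^2\gtrsim\kappa$.

Next, $L_1+S\kappa u^2\ge0$ for a large absolute $S>2$. On $a=v\phi$, this form is at least $\int v^2\phi'^2+\kappa v^4(Sw^2-1)\phi^2$. Put $l=\delta S^{-1/4}$. By (26), $Sw^2-1\gtrsim\sqrt S$ for $|r-r_0|\ge l$. The remaining interval is controlled by the Poincaré inequality

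$$\int_{|r-r_0|<l}\phi^2\lesssim\int_{l<|r-r_0|<2l}\phi^2+l^2\int_{|r-r_0|<2l}\phi'^2,$$

since $\kappa l^2=S^{-1/2}/4$. Taking a convex combination with $L_1\ge-\ell_*^2/r^2$ gives

$$L_1+2\kappa u^2\ge-(1-2/S)\,\ell_*^2/r^2. \tag{27}$$

Perturbations $(a+ib,c+id)\cos\ell\theta$ obey $\partial_t(a,c)=\mathcal L_-(b,d)$ and $\partial_t(b,d)=-\mathcal L_+(a,c)$, where

$$\mathcal L_-=\operatorname{diag}(L_1,L_2)+\ell^2/r^2,\qquad\mathcal L_+[a,c]=\mathcal L_-[a,c]+2\int G(ua,vc).$$

Let $(1-2/S)\ell_*^2<\ell^2<\ell_*^2$. Then $\mathcal L_-$ has a negative direction, while $\mathcal L_+>0$ by (27) and $L_2\ge0$.

We conclude by the usual variational criterion (cf. [17]). The two operators have compact resolvent and differ by a bounded operator. Hence $\mathcal L_-[x]/\langle\mathcal L_+^{-1}x,x\rangle$ attains a negative minimum $-\Gamma^2$. The minimizer satisfies $\mathcal L_+\mathcal L_-x=-\Gamma^2x$, so it generates a mode growing like $e^{\Gamma t}$. At least $\sqrt\kappa/C$ integers $\ell$ lie in the stated range, which proves Theorem 2. ∎

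## IV. Conclusions & Future Work

The VA state, known from [2] to be spectrally stable in numerical computations, is nonlinearly stable for all $0<g_{12}\le1-K\Omega^2/(4\mu^2)$. It ceases to exist at $g_{12}=1-\Lambda\Omega^2/(4\mu^2)$, so the part of the branch left uncovered has length $O(\Omega^2/\mu^2)$. Its precession obeys the one-component law with the spin healing length in place of the ordinary one. The stabilization of the ring suggested in [2] can be complete only within $O(\Omega^2/\mu^2)$ of the miscibility threshold.

We have not computed $K$, so we do not claim that the particular values $\mu=2$, $\Omega=0.2$ are covered. Stability for $\Lambda<\kappa<K$ remains open, as does the bounded term in the precession law. Theorem 2 applies to every RAR state but does not assert that one exists. Natural extensions are unequal intra-component couplings or chemical potentials, for which the two clouds can have different edges, and vortex lines in three dimensions.
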